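# A Short Proof of the Reliability Function of Variable-Length Lossy Source-Channel Coding with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete memoryless source is sent over a discrete memoryless channel with feedback and a random decoding time. Truong and Tan identified the best excess-distortion exponent as $\max\{0,B(1-R(D)/C)\}$. We give a short, elementary proof. The converse cuts the transmission at a deterministic time and applies one Chebyshev estimate twice. The direct part uses a code with only two decoding times. We also determine the degenerate cases in which the formula is false.

**Index Terms:** Feedback, variable-length coding, excess distortion, Burnashev exponent, change of measure.

## I. Introduction

Burnashev [2] showed that, with feedback and a constraint on the mean decoding time, the optimal error exponent of a discrete memoryless channel (DMC) at rate $R\le C$ is $B(1-R/C)$. Here $C$ is the capacity and $B$ is the largest divergence between two rows of the channel matrix. Truong and Tan [1] replaced the message by a discrete memoryless source (DMS) that must be reproduced within distortion $D$. They obtained the same expression with the rate-distortion function $R(D)$ in place of $R$. This paper derives their theorem from textbook facts.

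### A. Related Works

The standard converses follow the posterior of the message up to a random time. Burnashev joins two submartingales. Berlin, Nakiboğlu, Rimoldi, and Telatar [4] simplified his proof by stopping when the posterior error probability first crosses a threshold. They use Fano's inequality before that time, a sequential binary test after it, and optional stopping in both parts. Guo and Kostina [7] extended this method to almost lossless source-channel coding. Yavas [8] recently obtained a second-order converse for channel coding through a finer drift analysis.

The converse in [1] also follows [4]. It requires two auxiliary stopping times, a distortion-MAP decoder, a limiting argument for unbounded stopping times, and a second-order theorem of Kostina, Polyanskiy, and Verdú [6]. The direct part in [1] combines Marton's exponent [5] with unlimited repetitions of the Yamamoto–Itoh scheme [3].

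Several ideas below are borrowed.

- Following one Yamamoto–Itoh round by one long block code is the construction of Lalitha and Javidi [9] for channel coding; see also [10].
- Guo and Kostina [7] retransmit the source uncompressed in their zero-error code.
- Cutting a code at a deterministic time goes back to the straight-line bound [11]. Its extension to feedback codes with erasures by Nakiboğlu and Zheng [12] is the closest relative of our converse that we know.
- Comparison with an auxiliary channel is classical [14]. Lemma 4 is the usual argument behind the strong converse with feedback [13], and Lemma 5(a) is a standard type count [15].

### B. Main Contributions

1. The main contribution is the converse. We introduce an auxiliary law under which the encoder is disconnected at a fixed time just below $NR(D)/C$, while the distribution of the output sequence is unchanged. The decoder then stops when it normally would, but is almost always wrong. Changing back to the true law costs at most $B$ nats per remaining channel use. No auxiliary stopping time, optional stopping theorem, Fano inequality, or optimal decoder is needed.

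2. The direct part adapts [9] to lossy coding. Its first phase needs only a vanishing failure probability, so Shannon's theorem replaces the source and channel exponents used in [1]. There is no repetition process to analyze.

### C. Organization of the Paper

Sections II and III give the model and the theorem. Sections IV and V prove the two bounds. The Appendix treats the degenerate cases and is not used in the proof.

### D. Notational Conventions

Logarithms are natural and all alphabets are finite. Relative entropy is written $\mathrm{KL}(\cdot\|\cdot)$, and $a\wedge b=\min\{a,b\}$. Asymptotic statements refer to $N\to\infty$.

## II. Problem Setting

### A. Basic Definitions

The source block $V^N$ is i.i.d. with law $P_V$ on $\mathcal V$. On input $x\in\mathcal X$, the DMC produces an output with law $W_x$ on $\mathcal Y$. The distortion is $d(v^N,\hat v^N)=\frac1N\sum_i d(v_i,\hat v_i)$, where $d:\mathcal V^2\to[0,\infty)$ has the usual normalization
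$$\min_{\hat v}d(v,\hat v)=0\quad\text{for every } v. \tag{1}$$

**Definition 1.** A *code* consists of encoders $X_k=f_k(V^N,Y^{k-1})$, decoders $g_k:\mathcal Y^k\to\mathcal V^N$, and a stopping time $\tau_N$ of the filtration $\{\sigma(Y^k)\}$. Its *excess-distortion probability* at level $D\ge0$ is
$$\mathsf P_{\rm d}=\mathbb P\big(d(V^N,g_{\tau_N}(Y^{\tau_N}))>D\big).$$

**Definition 2.** The *reliability function* $E^*(D)$ is the supremum of $\liminf -\frac1N\ln\mathsf P_{\rm d}$ over sequences of codes with $\limsup \mathbb E[\tau_N]/N\le1$.

**Definition 3.** Let
$$B=\max_{x,x'}\mathrm{KL}(W_x\|W_{x'}),\qquad C=\max_{P_X}I(X;Y),\qquad R(D)=\min_{P_{\hat V|V}:\,\mathbb E d(V,\hat V)\le D}I(V;\hat V).$$

When $B<\infty$, all rows $W_x$ have the same support. After deleting unreachable outputs, we therefore have $\lambda:=\min_{x,y}W_x(y)>0$.

**Definition 4.** The level $D$ is *nontrivial* if
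$$\mathbb E\,d(V,a)\ge D\quad\text{and}\quad\mathbb P(d(V,a)>D)>0\qquad\text{for every }a\in\mathcal V. \tag{2}$$

Every $D$ with $R(D)>0$ is nontrivial, because $\mathbb E\,d(V,a)\le D$ would make the constant $\hat V=a$ feasible in Definition 3.

### B. Two Textbook Facts

**(F1)** *Shannon's source-channel theorem* [15, Chs. 6 and 7]. If $R(D)<\gamma C$, there are block codes without feedback that use the channel $\lfloor\gamma N\rfloor$ times and whose excess-distortion probability tends to $0$.

**(F2)** *The optimality condition for capacity* [16, Thm. 4.5.1]. There is a mixture $Q^*$ of the rows $W_x$ such that $\mathrm{KL}(W_x\|Q^*)\le C$ for all $x$.

## III. Main Result

**Theorem 1** (Truong and Tan [1]). *If $B<\infty$ and $D$ is nontrivial, then*
$$E^*(D)=\max\left\{0,\;B\left(1-\frac{R(D)}{C}\right)\right\}. \tag{3}$$
*When $C=0$, we have $B=0$ and the right side is read as $0$.*

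*Proof.* Proposition 3 gives the lower bound and Proposition 6 gives the upper bound. ∎

We make two remarks.

1. Conditions (1) and (2) are not written out in [1]. The first is implicit there, since Marton's theorem is invoked for every $D\ge0$. The second removes only cases in which (3) is false. For example, $D\ge\max d$ gives $E^*(D)=\infty$. The Appendix drops both conditions and shows that our arguments prove (3) in every case in which it is true.

2. The proof gives slightly more than the theorem. The code that achieves (3) has $\tau_N=O(N)$ surely. The converse also holds if the constraint on the mean delay is replaced by $\liminf\mathbb P(\tau_N\le N)>0$.

## IV. Achievability Proof

Fix inputs $x_0,x_1$ with $\mathrm{KL}(W_{x_0}\|W_{x_1})=B$.

**Lemma 2.** *If $B>0$, there is $\rho<1$ such that, for all integers $K,N\ge1$, some block code of length $KN$ conveys $V^N$ exactly with error probability at most $(|\mathcal V|\rho^K)^N$.*

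*Proof.* Assign to each source block an independent uniform codeword in $\{x_0,x_1\}^{KN}$, and decode by maximum likelihood. By the Bhattacharyya bound, a given wrong codeword is at least as likely as the true one with probability at most $\rho^{KN}$, where
$$\rho=\tfrac12+\tfrac12\sum_y\sqrt{W_{x_0}(y)W_{x_1}(y)}<1 .$$
Take a union bound, and fix a codebook that is no worse than the average. ∎

**Proposition 3** (Achievability). *$E^*(D)$ is at least the right side of (3).*

*Proof.* We may assume $R(D)<C$, so that $B>0$. Fix $\gamma\in(R(D)/C,1)$, $\varepsilon>0$, and an integer $K$ with $|\mathcal V|\rho^K\le e^{-B}$. Put $m=\lfloor\gamma N\rfloor$.

**Step 1: The code.** There are three phases.

- *Message phase.* Use a code from (F1) at times $1,\dots,m$. It produces an estimate $\tilde V^N$ with $\delta_N:=\mathbb P(d(V^N,\tilde V^N)>D)\to0$. The encoder knows $\tilde V^N$ through feedback.

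- *Control phase.* At times $m+1,\dots,N$, send $x_0$ if $d(V^N,\tilde V^N)\le D$, and send $x_1$ otherwise. The decoder stops at time $N$ and outputs $\tilde V^N$ if
$$\sum_{k=m+1}^N\ln\frac{W_{x_0}(Y_k)}{W_{x_1}(Y_k)}\ge (N-m)(B-\varepsilon). \tag{4}$$

- *Final phase.* If (4) fails, send $V^N$ itself with the code of Lemma 2. At time $(K+1)N$, the decoder outputs a minimum-distortion reproduction of the decoded block. By (1), the distortion is zero if the block was decoded correctly.

The final phase is uncompressed because resending the same source-code index would never deliver a block that the source code fails to cover.

**Step 2: The mean delay.** When $x_0$ is sent, (4) holds with probability tending to $1$, by the law of large numbers. The final phase is therefore used with probability at most $\delta_N+o(1)$. Hence
$$\mathbb E[\tau_N]/N\le1+K(\delta_N+o(1))\to1 .$$

**Step 3: The excess-distortion probability.** When $x_1$ is sent, the exponential of the sum in (4) has mean $1$. By Markov's inequality, (4) then holds with probability at most $e^{-(N-m)(B-\varepsilon)}$. Excess distortion requires either such a false acceptance or a decoding error in the final phase. Thus
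$$\mathsf P_{\rm d}\le\delta_N\,e^{-(N-m)(B-\varepsilon)}+(|\mathcal V|\rho^K)^N. \tag{5}$$
It follows that $E^*(D)\ge(1-\gamma)(B-\varepsilon)$. Let $\varepsilon\downarrow0$ and $\gamma\downarrow R(D)/C$. ∎

## V. Converse Proof

We need two lemmas. The first compares two ways of generating a fixed number of channel outputs.

**Lemma 4.** *Let $P$ and $Q$ be laws of $(V^N,Y^n)$ with the same $V^N$-marginal. Let $p_k$ and $q_k$ be the respective conditional laws of $Y_k$ given $(V^N,Y^{k-1})$. Suppose that, for every history, all entries of $p_k$ and $q_k$ are at least $\lambda$ and $\sum_{k=1}^n\mathrm{KL}(p_k\|q_k)\le\Delta$. Then, for every event $\mathcal F$ and every $t>0$,*
$$P(\mathcal F)\le e^{\Delta+t}\,Q(\mathcal F)+\frac{n(\ln\lambda)^2}{t^2}.$$

*Proof.* We have $\ln(P/Q)=\sum_kZ_k$, where $Z_k=\ln\frac{p_k(Y_k)}{q_k(Y_k)}$ and $|Z_k|\le|\ln\lambda|$. Under $P$, the conditional mean of $Z_k$ given $(V^N,Y^{k-1})$ is $\mathrm{KL}(p_k\|q_k)$. So the variables $Z_k-\mathrm{KL}(p_k\|q_k)$ are centered and uncorrelated, with variances at most $(\ln\lambda)^2$. By Chebyshev's inequality,
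$$P\Big(\sum_kZ_k>\Delta+t\Big)\le \frac{n(\ln\lambda)^2}{t^2}.$$
Outside this event, $P\le e^{\Delta+t}Q$ pointwise. ∎

The second lemma says that a guess made without seeing the source does poorly. Part (b) is needed only at the endpoint $R(D)=0$.

**Lemma 5.**

*(a) If $R<R(D)$, there are sets $\mathcal T_N\subseteq\mathcal V^N$ with $\mathbb P(V^N\in\mathcal T_N)\to1$ such that, for every $\hat v^N$,*
$$\mathbb P\big(V^N\in\mathcal T_N,\ d(V^N,\hat v^N)\le D\big)\le(N+1)^{|\mathcal V|^2}e^{-NR}.$$

*(b) If $D$ is nontrivial, there is $c>0$ such that $\mathbb P(d(V^N,\hat v^N)>D)\ge c$ for all $N$ and $\hat v^N$.*

*Proof.* (a) The laws $\pi$ on $\mathcal V^2$ with $\mathbb E_\pi d\le D$ and $I_\pi(V;\hat V)\le R$ form a compact set. Their first marginals form a compact set $\mathcal K$, and $P_V\notin\mathcal K$ because $R<R(D)$. Let $\mathcal T_N$ be the set of blocks whose type is not in $\mathcal K$. Its probability tends to $1$ by the law of large numbers.

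If $v^N\in\mathcal T_N$ and $d(v^N,\hat v^N)\le D$, then the joint type $\pi$ of $(v^N,\hat v^N)$ has $I_\pi(V;\hat V)>R$. At most $e^{NH_\pi(V|\hat V)}$ blocks have joint type $\pi$ with $\hat v^N$, and each has probability at most $e^{-NH_\pi(V)}$ [15, Ch. 2]. Their total probability is thus at most $e^{-NR}$. There are at most $(N+1)^{|\mathcal V|^2}$ joint types.

(b) Let $c_a=\inf_{j\ge1}\mathbb P\big(\sum_{i\le j}d(V_i,a)>jD\big)$. By (2), each of these probabilities is positive, and their lower limit is at least $1/2$ by the central limit theorem. (If $d(V,a)$ is constant, they all equal $1$.) So $c_a>0$. Group the positions $i$ by the value of $\hat v_i$. The groups are independent, so all nonempty groups have average distortion above $D$ with probability at least $c=\prod_ac_a$. ∎

**Proposition 6** (Converse). *Under the hypotheses of Theorem 1, $E^*(D)$ is at most the right side of (3).*

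*Proof.* Take any sequence of codes with $\limsup\mathbb E[\tau_N]/N\le1$, and fix $\varepsilon>0$. If $R(D)>0$, fix $\gamma\in[0,1]$ and $R$ with $\gamma C<R<R(D)$. If $R(D)=0$, let $\gamma=0$. Put
$$m=\lfloor\gamma N\rfloor,\qquad n=\lfloor(1+\varepsilon)N\rfloor,\qquad t=N^{2/3}.$$

**Step 1: A fixed horizon.** By Markov's inequality,
$$\liminf\mathbb P(\tau_N\le n)\ge\frac{\varepsilon}{1+\varepsilon}>0. \tag{6}$$
The event $\{\tau_N\le n\}$ and the estimate $\hat V^N:=g_{\tau_N\wedge n}(Y^{\tau_N\wedge n})$ are determined by $Y^n$. Let
$$\mathcal E=\{\tau_N\le n,\ d(V^N,\hat V^N)>D\},$$
so that $\mathbb P(\mathcal E)\le\mathsf P_{\rm d}$.

**Step 2: Disconnecting the encoder.** Let $\overline W_k=\mathbb P(Y_k=\cdot\mid Y^{k-1})$. This is a mixture of rows of the channel, and it depends on $Y^{k-1}$ only. Consider three laws of $(V^N,Y^n)$. Under each of them, $V^N\sim P_V^N$ and $X_k=f_k(V^N,Y^{k-1})$. Given $(V^N,Y^{k-1})$, the output $Y_k$ is drawn as follows.

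| Law | $k\le m$ | $m<k\le n$ |
|---|---|---|
| $\mathbb P$ (true law) | $W_{X_k}$ | $W_{X_k}$ |
| $\mathbb P_1$ (disconnected after time $m$) | $W_{X_k}$ | $\overline W_k$ |
| $\mathbb P_0$ (never connected) | $Q^*$ | $\overline W_k$ |

Since $\mathbb P_1(v^N,y^n)=\mathbb P(v^N,y^m)\,\mathbb P(y_{m+1}^n\mid y^m)$, the sequence $Y^n$ has the same law under $\mathbb P_1$ as under $\mathbb P$. In particular, (6) holds for $\mathbb P_1$. Under $\mathbb P_0$, the sequence $Y^n$ is independent of $V^N$.

Every distribution in the table is a mixture of rows, so its entries are at least $\lambda$. Convexity gives $\mathrm{KL}(\overline W_k\|W_{X_k})\le B$, and (F2) gives $\mathrm{KL}(W_{X_k}\|Q^*)\le C$. Lemma 4 therefore yields, uniformly in the event $\mathcal F$,
$$\mathbb P_1(\mathcal F)\le e^{(n-m)B+t}\,\mathbb P(\mathcal F)+o(1), \tag{7}$$
$$\mathbb P_1(\mathcal F)\le e^{mC+t}\,\mathbb P_0(\mathcal F)+o(1). \tag{8}$$

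**Step 3: The decoder fails under $\mathbb P_1$.** We claim that $\liminf\mathbb P_1(\mathcal E)>0$.

Suppose $R(D)>0$. Apply (8) to $\mathcal F=\{V^N\in\mathcal T_N,\ d(V^N,\hat V^N)\le D\}$. By independence, Lemma 5(a) bounds $\mathbb P_0(\mathcal F)$. Since $\gamma C<R$, we get
$$\mathbb P_1\big(d(V^N,\hat V^N)\le D\big)\le\mathbb P(V^N\notin\mathcal T_N)+(N+1)^{|\mathcal V|^2}e^{mC+t-NR}+o(1)\to0 .$$
Hence $\mathbb P_1(\mathcal E)\ge\mathbb P_1(\tau_N\le n)-o(1)$.

Suppose $R(D)=0$. Then $m=0$, so $\mathbb P_1=\mathbb P_0$. Independence and Lemma 5(b) give $\mathbb P_1(\mathcal E)\ge c\,\mathbb P_1(\tau_N\le n)$.

In both cases the claim follows from (6).

**Step 4: Returning to the true law.** Taking $\mathcal F=\mathcal E$ in (7) gives
$$\mathsf P_{\rm d}\ge\mathbb P(\mathcal E)\ge\big(\mathbb P_1(\mathcal E)-o(1)\big)\,e^{-(n-m)B-t}.$$
By Step 3,
$$\limsup-\tfrac1N\ln\mathsf P_{\rm d}\le(1+\varepsilon-\gamma)B.$$
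Let $\varepsilon\downarrow0$ and, if $R(D)>0$, let $\gamma\uparrow\min\{1,R(D)/C\}$. ∎

## VI. Conclusion

The two channel constants in (3) measure the distance from one auxiliary law to its two neighbors in the table. Each use before the cut contributes at most $C$, and each use after it contributes at most $B$. The source enters the converse only through Lemma 5. For $M$ equiprobable messages, that lemma is replaced by the fact that a blind guess is right with probability $1/M$. The same four steps then prove the converse to Burnashev's exponent.

## Appendix: The Degenerate Cases

### A. When (2) Fails

In this case some letter $a$ satisfies either $\mathbb E\,d(V,a)<D$, or $d(V,a)\le D$ almost surely. So $R(D)=0$, and the right side of (3) equals $B$. The constant estimate $\tilde V^N=(a,\dots,a)$ has $\delta_N\le e^{-NF}$ for some $F>0$. This follows from Hoeffding's inequality in the first alternative, and $\delta_N=0$ in the second.

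If $B>0$, use this estimate in Section IV with $m=0$ and $K$ large. Then (5) gives $E^*(D)\ge B+F$. If $B=0$, output the estimate at once to get the same bound. Thus, under (1), formula (3) holds if and only if $D$ is nontrivial.

### B. When (1) Fails

Set $R(D)=\infty$ if its constraint is infeasible, and define
$$d_0(v)=\min_{\hat v}d(v,\hat v),\qquad \eta_N=\mathbb P\Big(\sum_{i\le N}d_0(V_i)>ND\Big),\qquad G=\lim-\tfrac1N\ln \eta_N\in[0,\infty].$$
The limit exists because $\eta_{N+N'}\ge \eta_N\eta_{N'}$. Every code has $\mathsf P_{\rm d}\ge \eta_N$, so $E^*(D)\le G$. Section V did not use (1), so it still applies.

For the direct part we may assume $G>0$. By the law of large numbers and the central limit theorem, one of the following two cases then holds. In each, (F1) remains valid.

- If $d_0(V)=D$ almost surely, apply (F1) to the normalized measure $d-d_0$ at level $0$.
- If $\mathbb E\,d_0(V)<D$, use the continuity of the convex function $R(\cdot)$ to choose $D'\in(\mathbb E\,d_0(V),D)$ with $R(D')<\gamma C$. Apply (F1) to $d-d_0$ at level $D'-\mathbb E\,d_0(V)$, and apply the law of large numbers to $d_0$.

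The only change in Section IV is an extra term $\eta_N$ in (5), for blocks that have no reproduction within distortion $D$. Hence, for every $d$ and every nontrivial $D$,
$$E^*(D)=\min\Big\{G,\ \max\{0,B(1-R(D)/C)\}\Big\}.$$

If (2) fails as well, Part A gives $\min\{G,B+F\}\le E^*(D)\le G$. In that case (3) holds exactly when $G=B$.
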